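\documentclass[11pt]{article}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\vi}{\textup{\textsf{(i)}}}
\newcommand{\vii}{\textup{\textsf{(ii)}}}
\newcommand{\viii}{\textup{\textsf{(iii)}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\Rep}{\mathscr{R}}
\newcommand{\dq}{\overline{Q}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\End}{\mathtt{End}}
\DeclareMathOperator{\Ker}{\mathtt{Ker}}
\DeclareMathOperator{\GL}{\mathtt{GL}}
\DeclareMathOperator{\Spec}{\mathtt{Spec}}
\DeclareMathOperator{\ad}{\mathtt{ad}}

\begin{document}

\centerline{\Large\bf Quiver varieties, Coadjoint orbits,}
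\vskip 3mm
\centerline{\Large\bf and Burnside's theorem.}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ginzburg, and independently Bocklandt and Le Bruyn, realized the affine
quiver varieties that come from free actions as coadjoint orbits of the
necklace Lie algebra. We give a short proof of this result which uses
neither non-commutative differential forms nor the theorem that traces
generate the invariants of a quiver. Freeness forces every representation
involved to be simple. At a simple representation, Burnside's theorem
shows that the necklace vector fields span the symplectic orthogonal of
the gauge orbit.
\end{abstract}
\medskip

\centerline{\sf Table of Contents}\smallskip
\hspace{28mm}{\footnotesize\parbox[t]{95mm}{
1.\ {\bf Introduction}\newline
2.\ {\bf Lie algebra of necklaces}\newline
3.\ {\bf Characters of simple representations}\newline
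4.\ {\bf Complement: the imbedding is closed}}}
\bigskip

\section{Introduction}

We begin by recalling the varieties in question. Let $Q$ be a finite
quiver with vertex set $I$. Its double $\dq$ has, besides each arrow
$a\in Q$, an opposite arrow $a^*$. Write $t(a)$ and $h(a)$ for the tail and
the head of an arrow. Fix a nonzero finite dimensional complex vector
space $V=\bigoplus_{i\in I}V_i$, and let $\Rep(\dq,V)$ be the space of
tuples $\rho=(\rho_a)_{a\in\dq}$ of linear maps
$\rho_a:V_{t(a)}\to V_{h(a)}$, regarded as endomorphisms of $V$. The
group $G=(\prod_i\GL(V_i))/\C^*$, with Lie algebra $\g$, acts by
conjugation. The symplectic form and the moment map are
\[
\om(u,v)=\sum_{a\in Q}\tr(u_av_{a^*}-u_{a^*}v_a),\qquad
\mu(\rho)=\sum_{a\in Q}[\rho_a,\rho_{a^*}]\in\g^*,
\]
where $\g^*$ is identified with the traceless graded endomorphisms of
$V$. The tangent space to the $G$-orbit of $\rho$ is
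$[\g,\rho]=\{([x,\rho_a])_{a\in\dq}\mid x\in\g\}$. The moment map identity
$\tr(x\cdot d\mu_\rho(u))=\om([x,\rho],u)$ gives
\begin{equation}\label{moment}
\Ker d\mu_\rho=[\g,\rho]^\perp ,
\end{equation}
where $\perp$ refers to $\om$.

Let $\OO\subset\g^*$ be a closed orbit such that $G$ acts freely on
$\mu^{-1}(\OO)$. The {\it affine quiver variety} is the symplectic
reduction $X=\mu^{-1}(\OO)/G$. It is smooth, and by the construction of the
reduction [MW], its tangent space at the class of $\rho$ is
\begin{equation}\label{reduction}
T_\rho X=\Ker d\mu_\rho\big/\bigl(\Ker d\mu_\rho\cap[\g,\rho]\bigr),
\quad\text{with the form $\om_X$ induced by $\om$.}
\end{equation}

Let $A$ be the path algebra of $\dq$, with trivial paths $e_i$. A point
$\rho\in\Rep(\dq,V)$ is the same as an algebra map $\rho:A\to\End V$
taking each $e_i$ to the projector onto $V_i$; paths are written so that
$\rho(a_1\cdots a_m)=\rho_{a_1}\cdots\rho_{a_m}$. Put $\LL(Q)=A/[A,A]$,
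the quotient by the linear span of commutators. The formula
\[
\hat f(\rho)=\chi_\rho(f)=\tr\rho(f)
\]
defines a $G$-invariant polynomial $\hat f$ for each $f\in\LL(Q)$, and a
{\it character} $\chi_\rho\in\LL(Q)^*$ for each $\rho$. The functions
$\hat f$ and the map $\chi:\rho\mapsto\chi_\rho$ descend to $X$, where we
keep the same notation. The differential of $\chi$ is given by
$d\chi(u)(f)=d\hat f(u)$.

Our purpose is to give a simple proof of the main theorem of Ginzburg's
paper [G, Theorem 1.2], which reads in detail as follows.

\begin{theorem}\label{main}
The necklace bracket \eqref{bracket} makes $\LL(Q)$ a Lie algebra, and
$\chi:X\to\LL(Q)^*$ imbeds the symplectic variety $X$ as a coadjoint
orbit. That is:

\vi\ The map $\chi$ is injective, and so is its differential at every
point of $X$.

\vii\ The map $f\mapsto\hat f$ is a Lie algebra morphism
$\LL(Q)\to\C[X]$. The Hamiltonian vector fields of the functions $\hat f$
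span every tangent space of $X$, and $d\chi$ takes them to the coadjoint
vector fields $\lambda\mapsto\ad^*_f\lambda=-\lambda(\{f,-\})$.

\viii\ The form $\om_X$ corresponds to the Kirillov-Kostant form
$(\ad^*_f\lambda,\ad^*_g\lambda)\mapsto\lambda(\{f,g\})$.
\end{theorem}

The Lie algebra $\LL(Q)$ depends on $Q$ alone, and is infinite dimensional
as soon as $Q$ has an arrow.\medskip

\noindent{\bf Remark.}\quad
As in [G], the word `orbit' has the infinitesimal meaning spelled out
above. Transitivity of an actual group is a different problem, treated in
[BW] for Calogero-Moser spaces and in [CEET] for cyclic quivers.
Connectedness of quiver varieties is also a separate matter. It is not
addressed in [G] and is not used here; see [CB2] and the references there.
\medskip

\noindent{\bf Strategy of the proof of Theorem \ref{main}.}\quad
In \S2 we observe that $\LL(Q)$ inherits the Jacobi identity from the
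ordinary Poisson bracket, since one explicit representation detects a given
nonzero element. In \S3 we show that each $\rho\in\mu^{-1}(\OO)$ is
simple, so that $\rho(A)=\End V$. A tangent vector at $\rho$ which kills all
the $\hat f$ then becomes a derivation of $\End V$, and is therefore inner.
Thus $\Ker d\chi_\rho=[\g,\rho]$. Taking orthogonals and comparing with
\eqref{moment}, we find that the Hamiltonian vectors of the $\hat f$ fill
out $\Ker d\mu_\rho$. The theorem can then be read off from
\eqref{reduction}.\medskip

\noindent{\bf Example: Calogero-Moser space.}\quad
For the quiver with one vertex and one loop, take the pairs of matrices
$(x,y)$ such that $s=[x,y]+1$ has rank one, see [W]. Here simplicity is
visible directly. If $0\ne W\ne V$ were stable under $x$ and $y$, then $s$
would have nonzero trace on both $W$ and $V/W$, hence rank at least two.
The theorem realizes the space of such pairs, up to conjugation, as a
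coadjoint orbit in $(A/[A,A])^*$, where $A$ is the free algebra on two
letters.\medskip

The treatments of Ginzburg [G] and of Bocklandt and Le Bruyn [BL] develop
Kontsevich's symplectic calculus [K] on the Karoubi-de Rham complex of $A$.
The bracket can also be handled combinatorially, as noted in [BL], or by
the later methods of [V] and [CB1]. But in all the accounts known to us,
the orbit statement rests on the theorem of Le Bruyn and Procesi [LP] that
traces generate $\C[\Rep(\dq,V)]^G$, and so on the first fundamental
theorem of invariant theory. The main simplification here is the removal of
that input. Beyond the definition of $X$, the proof of Theorem \ref{main}
uses just two textbook facts on a finite dimensional complex vector space
$V$:
\begin{itemize}
\item ({\it Burnside}) A unital subalgebra of $\End V$ acting irreducibly
on $V$ equals $\End V$.
\item ({\it Skolem-Noether}) All $\C$-linear automorphisms and derivations
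of the algebra $\End V$ are inner.
\end{itemize}

The individual steps have precedents, and only their combination into a
proof of Theorem \ref{main} is offered as new. The bracket and formula
\eqref{hom} come from [K], [G], [BL]. Lemma \ref{detect} is essentially the
injectivity part of [G, Proposition 4.2], obtained there by polarisation;
such injectivity is used to transfer identities to necklaces in [GS]. The
degeneration in Lemma \ref{simple} is standard. Proposition \ref{key}\vi\
is classical, and Proposition \ref{key}\vii\ is the dual-numbers case of a
theorem of Carayol [C]. The orthogonality \eqref{dual} is that of a dual
pair in the sense of Weinstein [We]. All these steps are proved in full
below.

\section{Lie algebra of necklaces}

A path which is not closed is a commutator with a trivial path, and two
rotations of a closed path differ by a commutator. So $\LL(Q)$ is spanned
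by {\it necklaces}, that is, closed paths up to rotation. For $a\in\dq$ and
a closed path $a_1\cdots a_m$ put
\[
\partial_a(a_1\cdots a_m)=\sum_{k:\;a_k=a}a_{k+1}\cdots a_m\,a_1\cdots a_{k-1}
\;\in\;e_{t(a)}Ae_{h(a)},
\]
an empty product meaning $e_{t(a)}$. Let $\partial_a$ kill trivial paths
and non-closed paths. Being invariant under rotation, this rule defines a
linear map $\partial_a:\LL(Q)\to A$. The necklace bracket is
\begin{equation}\label{bracket}
\{f,g\}=\sum_{a\in Q}\bigl(\partial_af\cdot\partial_{a^*}g-
\partial_{a^*}f\cdot\partial_ag\bigr)\mod[A,A].
\end{equation}

The product rule and the cyclicity of the trace give
$d\hat f_\rho(u)=\sum_{a\in\dq}\tr\bigl(\rho(\partial_af)\,u_a\bigr)$.
Hence the Hamiltonian vector $\xi_f$ of $\hat f$ at $\rho$, defined by
$\om(\xi_f,-)=d\hat f_\rho$, has components
$(\xi_f)_a=\rho(\partial_{a^*}f)$ and $(\xi_f)_{a^*}=-\rho(\partial_af)$,
for $a\in Q$. Substituting $u=\xi_g$, we obtain the ordinary Poisson
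bracket of two trace functions:
\begin{equation}\label{hom}
\{\hat f,\hat g\}(\rho)=\om(\xi_f,\xi_g)=d\hat f_\rho(\xi_g)
=\chi_\rho(\{f,g\}).
\end{equation}
This calculation is valid for every graded space $V$.

\begin{lemma}\label{detect}
If $f\in\LL(Q)$ has trace zero in all finite dimensional representations
of $\dq$, then $f=0$.
\end{lemma}

{\sl Proof.} Write $f$ as a linear combination of distinct necklaces. The
one-dimensional representations with all arrows zero show that no trivial
path occurs. Suppose that $c=a_1\cdots a_m$ is a longest necklace that
occurs. Take the representation with basis $w_k$, $k\in\Z/m$, where $w_k$
sits at the vertex $t(a_k)$, and where an arrow $a$ sends $w_k$ to
$w_{k-1}$ if $a=a_k$, and to $0$ otherwise. A path of length $l$ sends
$w_k$ to $w_{k-l}$ or to $0$, so it has trace zero if $0<l<m$. A path of
length $m$ fixes $w_k$ if it equals $a_{k+1}\cdots a_ma_1\cdots a_k$, and
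kills $w_k$ otherwise. So the trace of $f$ is a positive integer times the
coefficient of $c$, a contradiction.\qed

\begin{proposition}\label{lie}
The bracket \eqref{bracket} is a Lie bracket on $\LL(Q)$.
\end{proposition}

{\sl Proof.} By \eqref{hom} and Lemma \ref{detect}, the map
$f\mapsto\hat f$ is a bracket-preserving linear injection of $\LL(Q)$ into
the product, over all dimension vectors, of the Lie algebras
$\C[\Rep(\dq,V)]$.\qed

\section{Characters of simple representations}

\begin{lemma}\label{simple}
Every $\rho\in\mu^{-1}(\OO)$ makes $V$ a simple $A$-module.
\end{lemma}

{\sl Proof.} Let $0\ne W\ne V$ be a submodule. It is graded, so it has a
graded complement $W'$. For $s\in\C^*$ let $\gamma_s\in G$ act by $s$ on
$W$ and by $1$ on $W'$. Each $\rho_a$ is block upper triangular, and
conjugation by $\gamma_s$ multiplies its off-diagonal block by $s$. The
limit as $s\to0$ lies in the closed $G$-stable set $\mu^{-1}(\OO)$ and is
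fixed by every $\gamma_s$. This contradicts freeness.\qed

\begin{proposition}\label{key}
Let $\rho,\sigma\in\Rep(\dq,V)$ be simple.

\vi\ If $\chi_\rho=\chi_\sigma$, then $\sigma\in G\cdot\rho$.

\vii\ The kernel of $d\chi_\rho:\Rep(\dq,V)\to\LL(Q)^*$ is $[\g,\rho]$.
\end{proposition}

{\sl Proof.} By Burnside, $\rho$ and $\sigma$ map $A$ onto $\End V$.

\vi\ The trace form on $\End V$ is non-degenerate, so
\[
\Ker\rho=\{p\in A\mid\chi_\rho(pq)=0\ \text{ for all }q\in A\}=\Ker\sigma .
\]
Hence $\rho$ and $\sigma$ differ by an automorphism of $\End V$, which is
conjugation by some $\gamma\in\GL(V)$. Since $\rho(e_i)=\sigma(e_i)$, the
operator $\gamma$ preserves each $V_i$.

\vii\ The kernel contains $[\g,\rho]$ because $\chi$ is $G$-invariant.
Conversely, let $d\chi_\rho(u)=0$, and define $\delta:A\to\End V$ by
$\delta(p)=\frac{d}{ds}\big|_{s=0}(\rho+su)(p)$. Then
\[
\delta(pq)=\delta(p)\rho(q)+\rho(p)\delta(q),\qquad
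\delta(e_i)=0,\qquad\delta(a)=u_a,\qquad\tr\delta(p)=0 .
\]
If $\rho(p)=0$, then $\tr\bigl(\delta(p)\rho(q)\bigr)=\tr\delta(pq)=0$ for
all $q\in A$, whence $\delta(p)=0$. Thus $\delta$ descends to a derivation
of $A/\Ker\rho=\End V$, and so $\delta(p)=[x,\rho(p)]$ for some
$x\in\End V$. The equations $\delta(e_i)=0$ say that $x$ is graded, and the
equations $\delta(a)=u_a$ say that $u=[x,\rho]$.\qed\bigskip

{\sl Proof of Theorem \ref{main}.} The Lie algebra was constructed in
Proposition \ref{lie}. By Lemma \ref{simple}, Proposition \ref{key} applies
to all points of $\mu^{-1}(\OO)$. In view of \eqref{reduction}, this proves
part \vi.

Fix $\rho\in\mu^{-1}(\OO)$. Since $\om(\xi_f,u)=d\hat f_\rho(u)$, the
subspace $\{\xi_f\mid f\in\LL(Q)\}$ of $\Rep(\dq,V)$ has orthogonal
$\Ker d\chi_\rho=[\g,\rho]$. Therefore, by \eqref{moment},
\begin{equation}\label{dual}
\{\xi_f\mid f\in\LL(Q)\}=[\g,\rho]^\perp=\Ker d\mu_\rho .
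\end{equation}
So each $\xi_f$ has a class $\bar\xi_f\in T_\rho X$, and these classes
exhaust $T_\rho X$. As $\om_X$ is induced by $\om$, the class $\bar\xi_f$
is the Hamiltonian vector of the function $\hat f$ on $X$. Now \eqref{hom}
gives
\[
\om_X(\bar\xi_f,\bar\xi_g)=\chi_\rho(\{f,g\}),\qquad
d\chi(\bar\xi_f)(g)=d\hat g_\rho(\xi_f)=-\chi_\rho(\{f,g\}).
\]
The first equation says that $\LL(Q)\to\C[X]$ is a Lie algebra morphism,
and the second that $d\chi(\bar\xi_f)=\ad^*_f\chi_\rho$. This proves \vii,
and the two equations together are \viii.\qed\medskip

\noindent{\bf Remark.}\quad
Proposition \ref{key} is not the theorem of [LP] in disguise. Its proof
works over any algebraically closed field, whereas traces need not generate
the invariants in characteristic $p$. Indeed, all trace functions vanish on
pairs of scalar $p\times p$ matrices, and determinants do not.

\section{Complement: the imbedding is closed}

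The proof of Theorem \ref{main} is complete. The argument through [LP] has
the further by-product that the image of $X$ is closed. We show that this,
too, can be had without knowing generators for the invariants.

\begin{proposition}
The functions $\hat f$ generate the algebra $\C[X]$.
\end{proposition}

We use two standard results. The first is due to Hilbert, see
[DK, \S2.4]. Let a reductive group act linearly on a complex vector space,
and let $F_1,\dots,F_r$ be homogeneous invariants of positive degree, each
common zero of which has $0$ in its orbit closure. Then the ring of
invariants is a finite module over $\C[F_1,\dots,F_r]$. The second is that
a finite morphism of complex varieties which is injective on points and on
tangent spaces is a closed imbedding [H, Theorem 14.9].\medskip

{\sl Proof.} Let $A_+\subset A$ be the ideal generated by the arrows, and
suppose that $\rho\in\Rep(\dq,V)$ satisfies $\chi_\rho(A_+)=0$. For
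$p\in A_+$ all positive powers of $\rho(p)$ have trace zero, so $\rho(p)$
is nilpotent. If $W$ is a composition factor of $\rho$, then by Burnside
the image of $A_+$ in $\End W$ is a two-sided ideal. It does not contain
$1$, hence is zero. So the arrows are strictly block triangular with
respect to a composition series, and rescaling the blocks as in Lemma
\ref{simple} shows that $0\in\overline{G\cdot\rho}$.

By the Noetherian property, the condition $\chi_\rho(A_+)=0$ is cut out by
the traces $F_1,\dots,F_r$ of finitely many necklaces of positive length.
By Hilbert's theorem $\C[\Rep(\dq,V)]^G$, and hence its quotient $\C[X]$,
is finite over $\C[F_1,\dots,F_r]$. It follows that the subalgebra
$T\subset\C[X]$ generated by all the $\hat f$ is finitely generated, and
that $X\to\Spec T$ is finite. By Theorem \ref{main}\vi\ this morphism is a
closed imbedding, so $T=\C[X]$.\qed

\end{document}
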